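\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\crn}{\operatorname{cr}}

\begin{document}

\title{Tight Bounds for Binary Trees in Crossing-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $k$-crossing-critical if it is a minimal graph with crossing number at least $k$. A theorem of Hlin\v{e}n\'y says that the complete binary trees whose subdivisions occur in such graphs have bounded height, and hence that these graphs have bounded pathwidth. If $f(k)$ denotes the largest possible height, then his results give $f(k)=O(k^3\log k)$ and $f(k)=\Omega(k)$, and his bound on the pathwidth is $2^{O(k^3\log k)}$. We close the gap for trees by proving that $f(k)=\Theta(k)$, and we deduce that every $k$-crossing-critical graph has pathwidth $O(k^2)$.

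The main step shows that, in an optimal drawing, every vertex is joined to the faces around the crossings by two disjoint curves of total length $O(k)$. We also give a short construction showing that $f(k)\geq k-2$.
\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crn(G)$ of a graph $G$ is the least number of crossings in a drawing of $G$ in the plane. The graph $G$ is \emph{$k$-crossing-critical} if $\crn(G)\geq k$, while every proper subgraph of $G$ has crossing number less than $k$. These graphs are the obstructions to being drawable with fewer than $k$ crossings. For $k=1$ they are the subdivisions of $K_5$ and $K_{3,3}$. For each $k\geq 2$ there are infinitely many simple $3$-connected ones~\cite{Kochol}, and for large $k$ even their degrees are unbounded~\cite{DM}.

Nevertheless, crossing-critical graphs are thin. Geelen, Richter and Salazar~\cite{GRS} showed that their treewidth is bounded in terms of $k$, and conjectured that the same is true of their pathwidth. By the theorem on excluded forests~\cite{BRST}, this amounts to excluding a large binary tree. Let $f(k)$ be the largest $h$ for which some $k$-crossing-critical graph contains a subdivision of the complete binary tree of height $h$. Hlin\v{e}n\'y~\cite{H03} proved the conjecture by showing that $f(k)=O(k^3\log k)$, which gave the bound $2^{O(k^3\log k)}$ on the pathwidth. His theorem is a starting point for the structural description of large crossing-critical graphs by Dvo\v{r}\'ak, Hlin\v{e}n\'y and Mohar~\cite{DHM}. He also constructed examples with $f(k)=\Omega(k)$~\cite{H02}, leaving the order of growth of $f$ undetermined. To our knowledge neither bound on $f$ has been improved since. A later theorem of Groenland, Joret, Nadara and Walczak~\cite{GJNW} removes the exponential loss in passing from trees to pathwidth; combined with~\cite{H03}, it bounds the pathwidth by $O(k^3\log k)$ times the treewidth.

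We show that the linear lower bound is the truth:
\[k-2\leq f(k)<750k+4800 .\]
As a consequence, $k$-crossing-critical graphs have pathwidth $O(k^2)$. The bound on $f$ is optimal up to a constant factor. We do not claim this for the pathwidth, whose maximum remains between $\Omega(k)$ and $O(k^2)$.

Our proof has one ingredient in common with the earlier ones. If an edge $e$ is shielded from the crossings of an optimal drawing by many cycles, then one of these cycles is not crossed in an optimal drawing of $G-e$, and the two drawings can be spliced along it. This contradicts criticality. Arguments of this kind appear in~\cite{GRS,H03}, and in the work of Hern\'andez-V\'elez, Salazar and Thomas on nested cycles~\cite{HST}. The difficulty is that a binary tree need not be surrounded by disjoint cycles at all: the curves around it may all be forced through one vertex or one face. The proof in~\cite{H03} builds suitable sequences of cycles out of the tree, at a polynomial cost.

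We instead separate the use of criticality from the use of the tree. We first show that each vertex has \emph{two} short disjoint routes, through vertices and faces, to the faces around the crossings. If it did not, minimum-cost flow duality would produce many nested barriers, each sharing at most one vertex or face with the barriers inside it. The shared element may change from barrier to barrier, but this is still enough for splicing. We then show that a plane graph with such routes has no tall binary tree. We color the graph at random, and keep those leaves of the tree whose first route is red and whose second route is blue. For the surviving leaves, the routes can be taken inside two disjoint trees, so planarity arranges these leaves in a line with a small separator at every position. A binary tree of height $h$ has no such arrangement of $2^{h-O(k)}$ of its leaves, unless $h=O(k)$.

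\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and states the results formally. Section~\ref{sec:redraw} contains the splicing lemma, and Section~\ref{sec:layers} constructs the barriers. We find the two routes in Section~\ref{sec:forks} and treat binary trees in Section~\ref{sec:trees}. The upper bounds are derived in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and the lower bound is in Section~\ref{sec:lower}.

\section{Preliminaries and Statements of the Main Theorems}\label{sec:prelim}

Graphs are finite and may have parallel edges. Logarithms are to base $2$. For a set $U$ of vertices, $N(U)$ is the set of vertices outside $U$ that have a neighbor in $U$, and $N[U]=U\cup N(U)$. We call $U$ \emph{connected} if it induces a connected subgraph.

\subsection{Drawings and Critical Graphs}
We draw graphs on the sphere, with edges as simple arcs and at most two edges through any crossing point. A drawing of $G$ is \emph{optimal} if it has $\crn(G)$ crossings. We use three standard facts. The crossing number is unchanged by subdividing edges. It is additive over blocks. Finally, in an optimal drawing of a simple graph, adjacent edges do not cross and no two edges cross twice.

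\begin{definition}
A graph $G$ with $\crn(G)\geq 1$ is \emph{critical} if $\crn(G-e)<\crn(G)$ for every edge $e$.
\end{definition}

Every $k$-crossing-critical graph is critical. Its crossing number may exceed $k$, but only by a bounded factor. The following bound has since been sharpened (see~\cite{CGHMW}), which only affects our constants.

\begin{theorem}[Richter and Thomassen~\cite{RT}]\label{thm:RT}
If $G$ is $k$-crossing-critical, then $\crn(G)\leq 2.5k+16$.
\end{theorem}

\subsection{Binary Trees and Width}
An \emph{$h$-tree} is a subdivision of the complete rooted binary tree of height $h$. It has $2^h$ leaves. When we speak of an $s$-tree inside an $h$-tree $T$, we require its root to be its vertex closest to the root of $T$. For $t\leq h$, an $h$-tree contains $2^t$ disjoint $(h-t)$-trees, which gives the next observation.

\begin{observation}\label{obs:delete}
If fewer than $2^t$ vertices are deleted from an $h$-tree, where $t\leq h$, then an $(h-t)$-tree remains.
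\end{observation}

Two further results are needed only for the bound on the pathwidth.

\begin{theorem}[Robertson and Seymour~\cite{RS}]\label{thm:radius}
A planar graph of radius at most $d$ has treewidth at most $3d+1$.
\end{theorem}

\begin{theorem}[Groenland, Joret, Nadara and Walczak~\cite{GJNW}]\label{thm:GJNW}
A graph of pathwidth at least $th+2$ has treewidth at least $t$ or contains an $(h+1)$-tree.
\end{theorem}

\subsection{Statements of the Main Theorems}

\begin{theorem}\label{thm:tree}
A critical graph with crossing number $c$ contains no $(300c)$-tree. Consequently, $f(k)<750k+4800$.
\end{theorem}

\begin{theorem}\label{thm:pw}
A critical graph with crossing number $c$ has pathwidth $O(c^2)$. Consequently, every $k$-crossing-critical graph has pathwidth $O(k^2)$.
\end{theorem}

In both theorems, the second sentence follows from the first by Theorem~\ref{thm:RT}. A linear lower bound is due to Hlin\v{e}n\'y~\cite{H02}; we include a short proof of the following version.

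\begin{theorem}\label{thm:lower}
For every $k\geq 2$, some simple $k$-crossing-critical graph contains a $(k-2)$-tree.
\end{theorem}

\section{Redrawing a Component}\label{sec:redraw}

For a subgraph $H$ of $G$, let $B(H)$ be the set of edges of $G$ with at least one end in $H$.

\begin{lemma}\label{lem:splice}
Let $D$ be an optimal drawing of $G$, let $C$ be a cycle of $G$, and let $H$ be a component of $G-V(C)$. Suppose that, in $D$, no edge of $C$ is crossed, and edges of $B(H)$ cross only edges of $B(H)$. Let $D'$ be any drawing of $C\cup B(H)$ in which no edge of $C$ is crossed. Then $D'$ has at least as many crossings as there are between the edges of $B(H)$ in $D$.
\end{lemma}

\begin{proof}
Let $A\subseteq V(C)$ be the set of neighbors of $H$. In $D$, the vertices of $H$ and the interiors of the edges of $B(H)$ form a connected set that avoids the rest of the drawing. This set therefore lies in one face $\varphi$ of the drawing of $G-V(H)$, and $\varphi$ lies in one of the two discs bounded by $C$. Join a point of $\varphi$ to the vertices of $A$ by arcs in $\varphi$ that are disjoint apart from this point. Thicken their union to a closed disc $\Delta$ with $A\subseteq\partial\Delta$ and $\Delta\setminus A\subseteq\varphi$. Since $\Delta$ lies in a disc bounded by $C$, the vertices of $A$ have the same cyclic order on $\partial \Delta$ as on $C$, up to reversal.

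In $D'$, the cycle $C$ is a simple closed curve. As $H$ is connected and $C$ is not crossed, $B(H)$ is drawn in one of the two closed discs bounded by $C$, and meets its boundary exactly in $A$. Map this disc homeomorphically onto $\Delta$, sending each vertex of $A$ to its position in $D$. Replacing the old drawing of $B(H)$ by this one gives a drawing of $G$, in which the crossings of $B(H)$ are those of $D'$ and all other crossings are as in $D$. The lemma follows from the optimality of $D$.
\end{proof}

\section{Triangulations and Layers}\label{sec:layers}

\subsection{The Triangulation of a Drawing}
Let $G$ be a simple $2$-connected graph with $\crn(G)=c\geq 1$, and let $D$ be an optimal drawing of $G$. Let $P$ be the plane graph obtained from $D$ by placing a new vertex at every crossing point. By the facts in Section~\ref{sec:prelim}, $P$ is simple.

\begin{observation}
The graph $P$ is $2$-connected.
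\end{observation}

\begin{proof}
If $v\in V(G)$, then $G-v$ is connected, and every crossing point lies on an edge not incident with $v$. So $P-v$ is connected. Suppose that $P-z$ is disconnected for a crossing point $z$. Then a simple closed curve meets the drawing only in $z$, and has some of the four half-edges at $z$ on each side. If one side has a single half-edge, then $G$ has a cut-edge, which is impossible. Otherwise each side has two, and reflecting one side removes the crossing $z$. This contradicts the optimality of $D$.
\end{proof}

Every face of $P$ is thus bounded by a cycle. Insert a vertex into each face and join it to all vertices on the boundary of the face. The result is a simple plane triangulation $\Gamma$, which is $3$-connected. We call it the \emph{triangulation of $D$}, and we call its vertices \emph{nodes}. A node is a vertex of $G$, a crossing point, or a face, and no two faces are adjacent in $\Gamma$. An edge of $\Gamma$ between two vertices of $G$ is an edge of $G$ that is not crossed in $D$.

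The faces incident with crossing points are the \emph{terminals}. We denote the set of terminals by $S$, so $2\leq |S|\leq 4c$. We will use a well-known property of triangulations.

\begin{lemma}\label{lem:cycle}
Let $U$ be a nonempty connected set of nodes of $\Gamma$, and let $K$ be a component of $\Gamma-N[U]$. Then $N(K)$ induces a cycle, and $U$ and $K$ lie on opposite sides of it.
\end{lemma}

\begin{proof}
The graph $\Gamma-K$ is connected, and $K$ lies in one of its faces. Since $\Gamma$ is a triangulation, the nodes on the boundary of this face are exactly those of $N(K)$. There are at least three of them. Suppose that the boundary walk repeats a node or has a chord. Then some closed curve through the face meets $\Gamma-K$ only in that node, or only in that chord and its ends, and has nodes of $N(K)$ on both sides. This is impossible, because $U$ is connected, is disjoint from $N(K)$, and contains a neighbor of every node of $N(K)$. So the boundary is an induced cycle. The face that it bounds contains $K$ and no other node.
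\end{proof}

\subsection{Forks and Layers}

\begin{definition}
Let $x$ be a node outside $S$. An \emph{$(x,S)$-fork} is a pair of paths from $x$ to $S$ that have only $x$ in common. Its \emph{size} is the number of its nodes other than $x$.
\end{definition}

Forks exist because $\Gamma$ is $3$-connected and $|S|\geq 2$. The next lemma interprets the dual of the problem of finding two disjoint paths of least total length~\cite{Suurballe}.

\begin{lemma}\label{lem:layers}
Let $x\in V(G)$, and suppose that every $(x,S)$-fork contains at least $2r$ vertices of $P$ other than $x$. Then there are connected sets $U_1\subseteq\dots\subseteq U_r$ of nodes, containing $x$ and disjoint from $S$, with the following property. For each $i$, every node of $N(U_i)$, with at most one exception, is a vertex of $P$ that belongs to none of the sets $N[U_{i'}]$ with $i'<i$.
\end{lemma}

We refer to the exceptional node, if there is one, as the \emph{port} of layer $i$.

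\begin{proof}
Give cost $w(v)=1$ to the vertices of $P$, and cost $w(v)=0$ to the faces. Give capacity $1$ to every node $v\neq x$. A cheapest fork is then a minimum-cost flow of value $2$ from $x$ to $S$, and its cost is at least $2r$. By the integral duality theorem for minimum-cost flows (see~\cite{Schrijver}), there are integers $\pi(v)\geq 0$, for $v\neq x$, such that
\[2\Lambda-\sum_{v\neq x}\pi(v)\geq 2r .\]
Here each node $v\neq x$ has length $\ell(v)=w(v)+\pi(v)$, the node $x$ has length $0$, $d(v)$ is the least total length of the nodes on a path from $x$ to $v$, and $\Lambda=\min_{v\in S}d(v)$.

For $1\leq j\leq\Lambda$, let $V_j=\{v\mid d(v)<j\}$. These sets are nested and connected, they contain $x$, and they avoid $S$. A node $v\neq x$ belongs to $N(V_j)$ exactly when $d(v)-\ell(v)<j\leq d(v)$. Call $v\in N(V_j)$ \emph{exceptional for $j$} unless $v$ is a vertex of $P$ and $j=d(v)-\ell(v)+1$. A node of $N(V_j)$ that is not exceptional for $j$ lies outside $N[V_{j'}]$ for all $j'<j$.

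Each node $v$ is exceptional for at most $\pi(v)$ values of $j$. So, if $o_j$ nodes are exceptional for $j$, then $\sum_{j=1}^{\Lambda}(2-o_j)\geq 2r$. Hence at least $r$ values of $j$ have $o_j\leq 1$, and we take the corresponding sets $V_j$.
\end{proof}

\section{Short Forks in Critical Graphs}\label{sec:forks}

This section is devoted to the main step of the proof.

\begin{theorem}\label{thm:forks}
Let $G$ be a simple $2$-connected critical graph with crossing number $c$. Let $\Gamma$ be the triangulation of an optimal drawing $D$ of $G$, and let $S$ be its set of terminals. Then every vertex $x$ of $G$ has an $(x,S)$-fork of size at most $20c$.
\end{theorem}

\begin{proof}
Since faces are pairwise non-adjacent, a fork with at most $10c-1$ vertices of $P$ other than $x$ has at most $10c+1$ faces, and so has size at most $20c$. Suppose that there is no such fork. Apply Lemma~\ref{lem:layers} with $r=5c$ to obtain $U_1,\dots,U_r$.

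\begin{claim}\label{cl:nocross}
No crossing point belongs to any of the sets $N[U_i]$.
\end{claim}

\begin{proof}
Suppose that a crossing point $z$ belongs to $N[U_i]$. As $U_i$ is connected and contains $x\neq z$, the node $z$ has a neighbor $y\in U_i$. The faces at $z$ are terminals, so $y$ is a vertex of $P$. The two faces of $P$ at the edge $yz$ are distinct terminals adjacent to $y$. Both of them lie in $N(U_i)$, which contains at most one face. This is a contradiction.
\end{proof}

For a crossing point $z$, let $K_i(z)$ be the component of $\Gamma-N[U_i]$ containing $z$, and let $Q_i(z)$ be the cycle induced by $N(K_i(z))$, as in Lemma~\ref{lem:cycle}. By Claim~\ref{cl:nocross}, all nodes of $Q_i(z)$ other than the port of layer $i$ are vertices of $G$. From Lemma~\ref{lem:layers}, for $i\geq 2$:
\begin{equation}\label{eq:nest}
\text{$K_{i-1}(z)$ contains $K_i(z)$ and all nodes of $Q_i(z)$ other than the port of layer $i$.}
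\end{equation}
Claim~\ref{cl:nocross} also shows that a path of $G$ that starts in $K_i(z)$ stays in $K_i(z)$, together with the crossing points on it, until it reaches a vertex of $Q_i(z)$.

Let $O_i$ be the union of the sets $K_i(z)$ over all crossing points $z$, so that $O_1\supseteq\dots\supseteq O_r$. Each component of $O_{i-1}$ contains a component of $O_i$. The number of components of $O_i$ is therefore non-decreasing in $i$, and it lies between $1$ and $c$. The \emph{level} of an edge of $G$ is the largest $i$ such that the edge has an end in $O_i$, or $0$ if there is no such $i$.

\paragraph{Choosing a layer.}
Let $e$ be an edge of $G$ incident with $x$. By Claim~\ref{cl:nocross}, both ends of $e$ lie in $N[U_1]$, so $e$ has level $0$. Since $G$ is critical, $G-e$ has a drawing $D'$ with at most $c-1$ crossings. At most $2c-2$ edges are crossed in $D'$. We choose $i$ with $3\leq i\leq r-1$ such that:
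\begin{enumerate}
\item[(P1)] no edge of level $i-2$ or $i-1$ is crossed in $D'$; and
\item[(P2)] $O_{i-1}$ and $O_i$ have the same number of components.
\end{enumerate}
This is possible, since there are $5c-3$ candidates for $i$, of which at most $4c-4$ violate (P1) and at most $c-1$ violate (P2). By (P2), every crossing point $z$ satisfies
\begin{equation}\label{eq:nosplit}
K_{i-1}(z)\cap O_i=K_i(z).
\end{equation}

We will apply Lemma~\ref{lem:splice} to the components of $G-N[U_i]$. The next two claims verify its hypotheses, using layers $i+1$ and $i-1$, respectively.

\begin{claim}\label{cl:component}
For each crossing point $z$, there is a component $H(z)$ of $G-N[U_i]$, contained in $K_i(z)$, such that both edges through $z$ belong to $B(H(z))$.
\end{claim}

\begin{proof}
Let $Q'$ be $Q_{i+1}(z)$ with the port of layer $i+1$ removed, if the port lies on it. Then $Q'$ is a path or a cycle of $G$, and it lies in $K_i(z)$ by~\eqref{eq:nest}. Let $H(z)$ be the component of $G-N[U_i]$ containing $Q'$. It is contained in $K_i(z)$.

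Let $g$ be an edge through $z$. Its ends lie in $K_{i+1}(z)\cup Q_{i+1}(z)$, and one of them, say $y$, is not the port of layer $i+1$. Since $G$ is $2$-connected, it has a path from $y$ to $Q'$ that avoids this port. Until it first reaches $Q'$, this path stays in $K_{i+1}(z)$, which is disjoint from $N[U_i]$. Hence $y\in H(z)$.
\end{proof}

\begin{claim}\label{cl:cleancycle}
For each crossing point $z$, there is a cycle $C(z)$ of $G$ that contains every vertex of $G$ on $Q_i(z)$, and whose edges have level $i-2$ or $i-1$ and are not crossed in $D$.
\end{claim}

\begin{proof}
By~\eqref{eq:nest}, an edge of $G$ on $Q_i(z)$ has level $i-1$, and an edge of $G$ on $Q_{i-1}(z)$ has level $i-2$. None of these edges is crossed in $D$. If $Q_i(z)$ contains no face, we can therefore take $C(z)=Q_i(z)$.

Otherwise $Q_i(z)$ contains exactly one face $F$, which is the port of layer $i$. Let $u,v$ be the neighbors of $F$ on $Q_i(z)$. Then $Q_0=Q_i(z)-F$ is a $u$--$v$ path of $G$. By~\eqref{eq:nest} it lies in $K_{i-1}(z)$, so it is disjoint from $Q_{i-1}(z)$. We complete $Q_0$ to a cycle.

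The vertices $u,v$ divide the boundary cycle of $F$ into two paths. As $Q_i(z)$ is induced, these paths are internally disjoint from $Q_i(z)$, and they lie on opposite sides of it. Let $I$ be the one on the side of $U_i$. It has an inner vertex, since $F$ has a neighbor in $U_i$, and it avoids $K_i(z)$ by Lemma~\ref{lem:cycle}.

By~\eqref{eq:nosplit}, a node of $I$ that lies in $K_{i-1}(z)$ is outside $O_i$. In particular, it is not a crossing point. If $I$ avoids $Q_{i-1}(z)$, then all of $I$ lies in $K_{i-1}(z)$. Thus $I$ is a path of $G$ whose edges have level $i-1$ and are not crossed in $D$, and we take $C(z)=Q_0\cup I$.

Otherwise, let $a$ and $b$ be the first and the last vertex of $I$ on $Q_{i-1}(z)$, starting from $u$. The same reasoning applies to the subpaths of $I$ from $u$ to $a$ and from $b$ to $v$. The cycle $Q_{i-1}(z)$ contains at most one face, so it contains an $a$--$b$ path of $G$. These three paths, together with $Q_0$, form the required cycle.
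\end{proof}

\paragraph{Counting the crossings.}
Let $H_1,\dots,H_s$ be the distinct components of the form $H(z)$. The sets $B(H_1),\dots,B(H_s)$ are pairwise disjoint. By Claim~\ref{cl:component}, every crossing of $D$ is between two edges of the same set $B(H_j)$. Let $c_j$ be the number of crossings of $D$ within $B(H_j)$, so that $\sum_j c_j=c$.

Fix $j$, and choose $z$ with $H_j=H(z)$. The edges of $B(H_j)$ have level at least $i$, and those of $C(z)$ have level $i-2$ or $i-1$. So $C(z)$ is disjoint from $H_j$, and $e$ belongs to neither $C(z)$ nor $B(H_j)$. All neighbors of $H_j$ in $G$ lie on $Q_i(z)$, and hence on $C(z)$. Therefore $H_j$ is a component of $G-V(C(z))$.

The cycle $C(z)$ is not crossed in $D$ by Claim~\ref{cl:cleancycle}, and it is not crossed in $D'$ by (P1). Applying Lemma~\ref{lem:splice} to the restriction of $D'$ to $C(z)\cup B(H_j)$, we find that $D'$ has at least $c_j$ crossings between edges of $B(H_j)$. Summing over $j$, the drawing $D'$ has at least $c$ crossings, a contradiction.
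\end{proof}

\section{Binary Trees with Short Forks}\label{sec:trees}

Criticality plays no role in this section. Forks are defined as before, for any graph and any set $S$ of nodes.

\begin{theorem}\label{thm:planetree}
Let $\Gamma$ be a plane graph, $S$ a set of its nodes, and $T\subseteq\Gamma$ an $h$-tree with no leaf in $S$. If every leaf $x$ of $T$ has an $(x,S)$-fork of size at most $m$, then
\[h\leq 13.5(m+1)+5\log|S| .\]
\end{theorem}

We first record two standard properties of binary trees. The first is a form of the bound on the size of decision trees of small rank~\cite{EH}. The second is the argument behind the lower bound for searching trees~\cite{Parsons}. A set $L$ of leaves of $T$ \emph{spans} an $s$-tree if $T$ contains an $s$-tree whose leaves all lie in $L$.

\begin{lemma}\label{lem:rank}
If a set $L$ of leaves of an $h$-tree spans no $(s+1)$-tree, then $|L|\leq 2^s(3/2)^h$.
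\end{lemma}

\begin{proof}
We use induction on $h$. If $h=0$ or $s=0$, then $|L|\leq 1$. Otherwise, consider the two $(h-1)$-trees below the root. In at least one of them, $L$ spans no $s$-tree. Hence $|L|\leq (2^s+2^{s-1})(3/2)^{h-1}=2^s(3/2)^h$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $q\geq 1$. For every linear order on the leaves of a $(2q-1)$-tree, there is an initial segment of this order that is joined to the remaining leaves by $q$ disjoint paths of the tree.
\end{lemma}

\begin{proof}
This is clear for $q=1$. A $(2q+1)$-tree contains four disjoint $(2q-1)$-trees, and we use three of them. By induction, each has a position in the order that is crossed by $q$ disjoint paths within it. Name these trees $T_1,T_2,T_3$ so that their positions are non-decreasing. Then $T_1$ has a leaf before the position of $T_2$, and $T_3$ has a leaf after it. The path between these two leaves avoids $T_2$. Adding it to the $q$ paths of $T_2$ completes the induction.
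\end{proof}

The next lemma uses a random coloring in the manner of color-coding~\cite{AYZ}.

\begin{lemma}\label{lem:line}
Under the hypotheses of Theorem~\ref{thm:planetree}, there is a set $L$ of at least $2^h3^{-(m+1)}|S|^{-2}$ leaves of $T$, and a linear order on $L$, such that no initial segment of $L$ is joined to the rest of $L$ by more than $2m+2$ disjoint paths of $\Gamma$.
\end{lemma}

\begin{proof}
For each leaf $x$, fix a fork of size at most $m$, and call its two paths the first and the second. Color every node red, blue or white, independently and uniformly at random. A leaf $x$ \emph{survives} if $x$ is white, the other nodes of its first path are red, and the other nodes of its second path are blue. This has probability at least $3^{-(m+1)}$. Fix a coloring in which at least $2^h3^{-(m+1)}$ leaves survive. There are $a,b\in S$ such that, for at least a $|S|^{-2}$ fraction of the survivors, the first path ends at $a$ and the second ends at $b$. Let $L$ be the set of these leaves.

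Let $R_a$ be a breadth-first search tree, rooted at $a$, of the component of $a$ in the red subgraph. Define $R_b$ in the same way in the blue subgraph. The sets $V(R_a)$, $V(R_b)$ and $L$ are pairwise disjoint. For each $x\in L$, the first edges of its two paths join $x$ to $R_a$ and to $R_b$. Let $J$ be the plane graph consisting of $R_a$, $R_b$, and these two edges for every $x\in L$. Let $\Pi_x$ be the $a$--$b$ path of $J$ that passes through $x$ and through no other node of $L$. Since $R_a$ and $R_b$ are breadth-first search trees, $\Pi_x$ has at most $m+1$ nodes.

Contracting $R_a$ and $R_b$ turns $J$ into a plane copy of $K_{2,n}$, where $n=|L|$. List $L$ as $x_1,\dots,x_n$ in its cyclic order in this embedding. For $2\leq i<n$, the graph $J$ has a unique cycle whose nodes in $L$ are $x_1$ and $x_i$, and this cycle lies in $\Pi_{x_1}\cup\Pi_{x_i}$. Its image after the contraction has $x_2,\dots,x_{i-1}$ on one side and $x_{i+1},\dots,x_n$ on the other. Contracting edges of the two trees moves no node of $L$ across the cycle, so the same is true before the contraction. Thus every path of $\Gamma$ from $\{x_1,\dots,x_i\}$ to $\{x_{i+1},\dots,x_n\}$ meets $\Pi_{x_1}\cup\Pi_{x_i}$, which has at most $2m+2$ nodes. The case $i=1$ is trivial.
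\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planetree}]
Let $L$ be given by Lemma~\ref{lem:line}. By Lemma~\ref{lem:order} with $q=2m+3$, the set $L$ spans no $(4m+5)$-tree. Lemma~\ref{lem:rank} now gives
\[2^h\,3^{-(m+1)}\,|S|^{-2}\leq |L|\leq 16^{m+1}(3/2)^h,\]
that is, $(4/3)^h\leq 48^{m+1}|S|^2$. The theorem follows, as $\log 48/\log(4/3)<13.5$ and $2/\log(4/3)<5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tree}}\label{sec:proof1}

Let $G$ be critical, with $\crn(G)=c$. We delete isolated vertices. A critical graph has no loops, and subdividing every edge preserves both criticality and the crossing number. So we may assume that $G$ is simple.

Since the crossing number is additive over blocks, every block of $G$ is critical. In particular, every block is non-planar and $2$-connected. Let $G_1,\dots,G_p$ be the blocks and $c_1,\dots,c_p$ their crossing numbers. Then $\sum_j c_j=c$, so $p\leq c$ and $G$ has fewer than $c$ cut-vertices. Fix an optimal drawing of each block $G_j$, with triangulation $\Gamma_j$ and terminal set $S_j$.

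Let $M$ consist of the cut-vertices of $G$, together with one end of every edge that is crossed in one of these drawings. Then $|M|<3c$. Every component of $G-M$ lies in a single block $G_j$, and is a subgraph of $\Gamma_j$.

Suppose that $G$ contains a $(300c)$-tree, and let $t=\lceil\log(3c)\rceil<\log c+2.6$. By Observation~\ref{obs:delete}, $G-M$ contains a $(300c-t)$-tree $T$, and so $T\subseteq\Gamma_j$ for some $j$. The leaves of $T$ are vertices of $G_j$. By Theorem~\ref{thm:forks}, each leaf $x$ has an $(x,S_j)$-fork of size at most $20c$. Since $|S_j|\leq 4c$, Theorem~\ref{thm:planetree} gives
\[300c\leq t+13.5(20c+1)+5\log(4c)\leq 270c+6\log c+26.1 .\]
As $\log c\leq c-1$, the right-hand side is at most $276c+20.1<300c$. This contradiction proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:pw}}\label{sec:proof2}

Subdividing edges cannot decrease the pathwidth, so we keep the assumptions and the notation of Section~\ref{sec:proof1}. Fix a block $G_j$, and let $d_j=20c_j+1$. By Theorem~\ref{thm:forks}, every vertex of $G_j$ is within distance $d_j-1$ of $S_j$ in $\Gamma_j$. Every crossing point is adjacent to a terminal, and every face is adjacent to a vertex or to a crossing point. Thus all nodes of $\Gamma_j$ are within distance $d_j$ of $S_j$.

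We grow a connected set $Z_j\supseteq S_j$ of nodes, starting from one terminal. Assign every node to a nearest terminal. As long as $Z_j$ misses some terminal, there is an edge of $\Gamma_j$ between a node assigned to a terminal in $Z_j$ and a node assigned to a terminal outside $Z_j$. These two terminals are joined by a path with at most $2d_j+2$ nodes, which we add to $Z_j$. In the end, $|Z_j|\leq |S_j|(2d_j+2)=O(c_j^2)$. Contracting $Z_j$ gives a planar graph of radius at most $d_j$. By Theorem~\ref{thm:radius}, $\Gamma_j-Z_j$ has treewidth at most $3d_j+1\leq 60c+4$.

Let $X$ consist of $M$ and of the vertices of $G$ that lie in some $Z_j$. Then $|X|=O(c^2)$. Each component of $G-X$ is a subgraph of some $\Gamma_j-Z_j$, so $G-X$ has treewidth less than $60c+5$. By Theorem~\ref{thm:tree}, it contains no $(300c)$-tree. Theorem~\ref{thm:GJNW} now bounds its pathwidth by $(60c+5)\cdot 300c+1$. Adding $X$ to every bag gives a path decomposition of $G$ of width $O(c^2)$.\qed

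\section{A Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. We use the familiar device of thickening all but one of the edges of $K_{3,3}$, and we hide a binary tree inside one of the thick edges.

Define plane graphs $W_1,W_2,\dots$, each with two \emph{poles} on its outer face, as follows. The graph $W_1$ is a single edge between its poles. The graph $W_{j+1}$, with poles $a$ and $b$, consists of the edge $ab$, a new vertex $y$, a copy of $W_j$ with poles $a,y$, and a copy of $W_j$ with poles $y,b$. The two copies are drawn side by side, on the same side of the edge $ab$. Induction on $j$ gives the following properties.

\begin{enumerate}
\item[(W1)] The poles of $W_j$ are joined by $j$ edge-disjoint paths.
\item[(W2)] For every edge $e$ of $W_j$, there is a curve that passes through $W_j$ from one side to the other, separates the poles, and crosses exactly $j$ edges, one of which is $e$.
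\item[(W3)] For $j\geq 2$, the vertices of $W_j$ other than its poles contain a $(j-2)$-tree whose root is adjacent to both poles.
\end{enumerate}
For (W2), the curve crosses the edge $ab$ and one of the two copies. For (W3), the root is $y$, and its children are the roots of the two copies.

Take two disjoint edges $g_1,g_2$ of $K_{3,3}$. Keep $g_1$, replace $g_2$ by $W_k$, and replace each of the other seven edges by $k$ internally disjoint paths of length $2$. Let $G_0$ be the resulting simple graph.

By (W1), $G_0$ contains $k$ subdivisions of $K_{3,3}$, any two of which share only the edge $g_1$. In every drawing, each of them has a crossing between two of its edges, and no crossing is counted twice. So $\crn(G_0)\geq k$.

On the other hand, $K_{3,3}$ has a drawing whose only crossing is between $g_1$ and $g_2$. Given an edge $e$ of $W_k$, turn this into a drawing of $G_0$, in which $g_1$ passes through $W_k$ along the curve from (W2). This drawing has $k$ crossings, and one of them is on $e$. So $\crn(G_0-e)<k$.

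Let $G$ be a minimal subgraph of $G_0$ with $\crn(G)\geq k$. Then $G$ is simple and $k$-crossing-critical, and it contains every edge of $W_k$. By (W3), it contains a $(k-2)$-tree.\qed

\end{document}
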